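\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{axm}{Axiom}

\newcommand{\Events}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\ind}{\mathbf 1}

\title{Revealed Small Worlds:\\
Probabilistic Sophistication without Event Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that every continuous weak order over Savage acts on a standard Borel
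space reveals a \emph{statistical model}. This is a partition of the states
into small worlds, each with its own solvable, countably additive probability,
such that an act matters only through its laws in these worlds. The model is
elicited by a statewise form of event exchangeability, is unique, and is the
coarsest one with this property. No likelihood axiom, monotonicity, objective
lottery, or reference measure is assumed. Under a responsiveness condition the
result extends to nontransitive preferences, with joint laws in place of laws;
correlation probabilistic sophistication is the case of one world. Iterating
the construction characterizes the weak orders that treat uncertainty as a
compound lottery with atomless stages, and identifies both the number of stages
and the higher-order belief. Two stages and a restricted sure-thing principle
give a purely subjective foundation for identifiable smooth ambiguity.
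\end{abstract}

\begin{quote}
\small\noindent\textbf{Keywords:} probabilistic sophistication, event
exchangeability, small worlds, correlation preference, subjective statistical
model, compound lotteries, smooth ambiguity.
\end{quote}

\section{Introduction}\label{sec:intro}

\citet{savage} derives from preference a single probability over all events.
Later work has removed much of what he assumed. \citet{ms} give up the
sure-thing principle and obtain \emph{probabilistic sophistication} (PS), under
which an act matters only through its law. \citet{cs06} obtain PS from event
exchangeability. \citet{ccz} give up transitivity as well. Their
\emph{correlation probabilistic sophistication} (CPS) lets a comparison depend
on the joint law of the two acts, as it does in \citet{fishburn}. One
requirement survives all these steps: any two events must be comparable in
likelihood. This is the requirement that the examples of \citet{ellsberg} call
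into question. The usual response is to retain probabilities within small
worlds, or conditionally on a statistical model, and to let the analyst specify
the worlds or the model.

This paper derives them from preference. We drop Event Completeness, together
with the other likelihood axioms, and determine the probabilistic structure
that remains.

An example shows the difficulty. Let states be pairs $(y,t)$ in the unit
square, let prizes lie in $[0,1]$, and evaluate acts by
\begin{equation}\label{eq:example}
 V(f)=\int_0^1\Big(\int_0^1 f(y,t)\,dt\Big)^{1/2}dy .
\end{equation}
The left and right halves of the square are exchangeable, and so are the bottom
and top halves. Yet a unit bet on the left half is worth $1/2$, while a unit bet
on the bottom half is worth $1/\sqrt2$. The two judgments of equal likelihood
are therefore of different kinds, and the difference is behavioral. The states
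of the bottom half can be matched one by one with those of the top half so that
every subevent is exchangeable with its image. The left and right halves admit
no such matching.

We call the stronger relation \emph{statewise exchangeability}.
Theorem~\ref{thm:main} shows that it is always represented by a statistical
model. The states fall into worlds, each world carries a probability, and two
events are statewise exchangeable exactly when they are equally likely in
almost every world. Comparisons of acts depend only on their joint laws in the
worlds. Every other model with this reduction property is obtained from the
revealed one by conditioning. For a complete and transitive preference the only
axiom is continuity. In \eqref{eq:example} the worlds are the vertical segments.

The proof has a behavioral part and a measure-theoretic part. The first shows
that matchings can be composed and patched together, that there are at most
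countably many disjoint nonnull events, and that no nonnull event has
infinitely many disjoint copies. Thus the Archimedean property that we need is
a consequence of the axioms. The second part constructs probabilities by
counting copies. Its method is classical. It goes back to \citet{hopf} and
\citet{mvn}, and was developed for abstract equivalence relations by
\citet{maharam} and for full groups by \citet{dye}. We give a complete argument
suited to our setting.

The theorem has two main consequences. First, transitivity removes correlation
sensitivity within every world. This extends the collapse results of \citet{bs}
and \citet{ccz} to ambiguity, and yields a de Finetti theorem for arbitrary
continuous weak orders. Second, the theorem can be applied to its own output.
When the worlds are atomless, the preference induces a ranking of
lottery-valued acts on the set of worlds, and that ranking has worlds of its
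own. Theorem~\ref{thm:stages} shows that this process ends in a single world
exactly when uncertainty is evaluated as a compound lottery, in the spirit of
\citet{segal}. It identifies the least number of stages and the belief over
them. The case of two stages leads to the smooth model of \citet{kmm}.

The closest earlier work is of three kinds. \citet{cs08} define small worlds
behaviorally, as collections of mutually comparable events, and prove PS on each
collection. Our theorem decomposes the whole preference, covers acts that cut
across worlds, and allows every individual world to be null. \citet{cmmm},
\citet{adc}, and \citet{kms} reduce acts to their evaluations under statistical
models, starting respectively from a given set of models, a given
transformation, and a given product structure. Likewise, the stages are given in
the second-order PS of \citet{eg} and in the adapted law invariance of
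\citet{bps}. Finally, \citet{dp22} do recover an identifiable model from
preference, within the smooth ambiguity functional and with objective
lotteries; see also \citet{ozbek}, and \citet{dp26} for smooth preferences that
satisfy PS. Here the model is recovered with no functional form, no lotteries,
and no symmetry specified in advance.

Section~\ref{sec:worlds} introduces the setting and states the main theorem.
Section~\ref{sec:transitive} adds transitivity. Section~\ref{sec:stages} treats
compound lotteries, and Section~\ref{sec:smooth} treats smooth ambiguity.
Appendix~\ref{app:main} proves the results of Sections~\ref{sec:worlds}
and~\ref{sec:transitive}, and Appendix~\ref{app:stages} proves the rest.

\section{Small Worlds and Subjective Probability}\label{sec:worlds}

\subsection{Savagean Acts and Worldwise Reduction}

The state space $(S,\Events)$ is standard Borel, and the outcome space $X$ is
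separable metric. Write $\Delta(S)$ for the standard Borel space of countably
additive probabilities on $S$, and $\Pf(X)$ for the finitely supported
lotteries. An act is a measurable map $S\to X$ with finite range. The act
$f_Eh$ equals $f$ on $E$ and $h$ elsewhere. Throughout, $\succeq$ is a complete
relation on acts with at least one strict comparison. Transitivity is not
assumed in this section.

A \emph{pair act} is a map $H=(f,g):S\to X^2$. Its \emph{sign} $I(H)$ is $1$,
$0$, or $-1$ according as $f\succ g$, $f\sim g$, or $g\succ f$. An event $E$ is
\emph{null} if pair acts that agree off $E$ have the same sign. ``Almost every''
(a.e.) means outside a null event, unless a measure is named.

\begin{axm}[Continuity]\label{ax:cont}
If $f_n\to f$ and $g_n\to g$ pointwise, all these acts take values in one
compact subset of $X$, and $f_n\succeq g_n$ for all $n$, then $f\succeq g$.
\end{axm}

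\begin{axm}[Responsiveness]\label{ax:resp}
For every nonnull event $E$, there are pair acts $H,K$ that agree off $E$ and
satisfy $I(H)=1$ and $I(K)=-1$.
\end{axm}

Responsiveness says that an event that matters at all can reverse some strict
comparison. \emph{It holds automatically under transitivity.} In that case a
nonnull $E$ admits acts $f\succ g$ that agree off $E$, and we can take $H=(f,g)$
and $K=(g,f)$. The same choice works for Fishburn's skew-symmetric model.

\begin{defi}[Statistical Model]\label{def:model}
A \emph{model} is a measurable map $Q:S\to\Delta(S)$ such that, for every $s$,
\[
 Q_s(\{t:Q_t=Q_s\})=1
\]
and $Q_s$ is \emph{solvable}, that is, atomless or uniform on a finite set. The
level sets of $Q$ are its \emph{worlds}. The preference is \emph{CPS relative
to} $Q$ if
\[
 Q_s\circ H^{-1}=Q_s\circ K^{-1}\ \text{ for all }s
 \quad\Longrightarrow\quad I(H)=I(K).
\]
\end{defi}

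The first condition is statistical identifiability, as in \citet{dp22}. The
second is the form that solvability in \citet{cs06} takes under countable
additivity. A constant model gives CPS in the sense of \citet{ccz}. At the other
extreme, every preference is CPS relative to $Q_s=\delta_s$. The question is
whether there is a coarsest model, and how behavior reveals it.

\subsection{Statewise Exchangeability and the Revealed Model}

Following \citet{ccz}, disjoint events $E,E'$ are \emph{exchangeable}, written
$E\approx E'$, if $I(z_Ez'_{E'}H)=I(z'_Ez_{E'}H)$ for all $z,z'\in X^2$ and all
pair acts $H$.

\begin{defi}[Statewise Exchangeability]\label{def:match}
A \emph{matching} is a Borel bijection $T:D\to D'$ between events such that
$e\approx T(e)$ for every event $e\subseteq D$ disjoint from $T(e)$. Events
$E,E'$ are \emph{statewise exchangeable}, written $E\cong E'$, if some matching
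carries $E\setminus N$ onto $E'\setminus N'$, where $N$ and $N'$ are null.
\end{defi}

\begin{thm}[Revealed Small Worlds]\label{thm:main}
Under Continuity and Responsiveness, there is a model $P$ with the following
properties.
\begin{enumerate}
\item $E\cong E'$ if and only if $P_s(E)=P_s(E')$ for a.e.\ $s$. In particular,
$E$ is null if and only if $P_s(E)=0$ for a.e.\ $s$.
\item The preference is CPS relative to $P$. Indeed, $I(H)=I(K)$ whenever $H$
and $K$ have the same law under $P_s$ for a.e.\ $s$.
\item If the preference is CPS relative to a model $Q$, then, for a.e.\ $s$,
\begin{equation}\label{eq:coarsest}
 P_s=\int P_t\,dQ_s(t)=\int Q_t\,dP_s(t).
\end{equation}
\end{enumerate}
Any model that satisfies \textup{(i)}, or both \textup{(ii)} and \textup{(iii)},
equals $P$ almost everywhere.
\end{thm}

We call $P$ the \emph{revealed model}. The first equality in
\eqref{eq:coarsest} says that, up to a null event, the worlds of $P$ are unions
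of worlds of $Q$. The second says that the probabilities of $Q$ are conditional
probabilities of those of $P$. So all the models that describe one decision
maker are consistent with each other: they are obtained by conditioning a single
model, which also describes her. For constant models this gives uniqueness of
the subjective probability, a question studied by \citet{liebrich}.

The proof cannot start by disintegrating a prior, since there may be no prior
with the right null events. Ranking bets by the continuous submeasure of
\citet{talagrand} gives such a preference. Instead, we consider the events that
no matching can leave. We show that $S$ splits into two such events: on one,
$n$ copies of $E$ fit into $k$ copies of $S$, and on the other the reverse
holds. The critical ratio $k/n$ at $s$ is $P_s(E)$. Appendix~\ref{app:main}
gives the details, shows that Responsiveness cannot simply be omitted, and
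records a version for incomplete preferences.

Two conditions describe the shape of the revealed model. Call $\succeq$
\emph{connected} if any two disjoint nonnull events contain, respectively,
nonnull subevents $e\cong e'$. Call it \emph{divisible} if every nonnull event
contains disjoint nonnull subevents $e\cong e'$.

\begin{prop}[One World and Atomless Worlds]\label{prop:shape}
Assume Continuity and Responsiveness.
\begin{enumerate}
\item The following are equivalent: $\succeq$ is connected; $P$ is a.e.\
constant; $\succeq$ is CPS with respect to a solvable, countably additive
probability.
\item The preference is divisible if and only if $P_s$ is atomless for a.e.\ $s$.
\end{enumerate}
\end{prop}

For a divisible preference we always take every $P_s$ to be atomless, by merging
the exceptional worlds into another one. Then there is a random variable that is
uniform on $[0,1]$ in every world (Lemma~\ref{lem:quantile}). It serves as a
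subjective roulette wheel and realizes any finite joint law in all worlds at
once. By Theorem~\ref{thm:main}(ii), all such realizations give the same
comparison. Hence sources whose probabilities do not vary across worlds share
one correlation preference. The source dependence proposed in
\citet[Section~5]{ccz} requires probabilities that vary across worlds.

\section{Transitivity and Worldwise Sophistication}\label{sec:transitive}

In the rest of the main text, $\succeq$ is transitive and satisfies Continuity,
so Theorem~\ref{thm:main} applies with no further axiom.

\begin{prop}[Transitive Reduction]\label{prop:transitive}
If $f$ and $g$ have the same law under $P_s$ for a.e.\ $s$, then $f\sim g$.
\end{prop}

Thus the coupling of two acts within a world is irrelevant, whatever the
attitude toward ambiguity about the world. The proof passes from $f$ to $g$ by
finitely many swaps, although there may be a continuum of worlds.

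The next result starts from countably many ordinary exchangeability judgments.
For a finite set $Y$ and a word $w$ in $Y$, let $[w]\subseteq Y^\N$ be the event
that the sequence begins with $w$.

\begin{prop}[De Finetti without a Prior]\label{prop:finetti}
Let $S=Y^\N$. The following are equivalent.
\begin{enumerate}
\item $[w]\approx[w']$ whenever $w'\neq w$ is a rearrangement of $w$.
\item Acts that have the same law under every i.i.d.\ probability are
indifferent.
\end{enumerate}
In that case, the event that empirical frequencies fail to converge is null.
\end{prop}

Conclusions of this kind are due to \citet{adc} and \citet{kms}, under
monotonicity and expected utility on a mixture space of outcomes.
Proposition~\ref{prop:finetti} needs neither assumption.

\section{From Small Worlds to Compound Lotteries}\label{sec:stages}

Theorem~\ref{thm:main} leaves open how the worlds are weighed against each
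other. We now ask when this uncertainty is itself probabilistic.

Let $Y$ be standard Borel, and put $\Delta^0(Y)=Y$ and
$\Delta^k(Y)=\Delta(\Delta^{k-1}(Y))$. A measurable $a:[0,1]^k\to Y$ has a
\emph{compound law} $\Lambda_k(a)\in\Delta^k(Y)$, obtained by drawing the
coordinates uniformly one after another. Formally, $[0,1]^0$ is a point and
$\Lambda_0(a)$ is the value of $a$. For $k\geq1$, let $\bar a(y)\in\Delta(Y)$ be
the law of $a(y,\cdot)$ under Lebesgue measure on the last coordinate, and set
$\Lambda_k(a)=\Lambda_{k-1}(\bar a)$.

\begin{defi}[Subjective Compound Lottery]\label{def:stages}
A \emph{$k$-stage representation} of $\succeq$ is a Borel injection $\psi$ from
a Borel subset of $[0,1]^k$ of full measure into $S$ such that
\[
 \Lambda_k(f\circ\psi)=\Lambda_k(g\circ\psi)\quad\Longrightarrow\quad f\sim g.
\]
Its \emph{belief} is $\Lambda_k(\psi)\in\Delta^k(S)$.
\end{defi}

The belief determines the compound law of every act. One stage is PS with an
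atomless prior. Two stages are the second-order PS of \citet{eg}, except that
the two issues are now part of the representation.

Suppose that $\succeq$ is divisible, and let $\Theta\subseteq\Delta(S)$ be the
range of $P$. A \emph{profile} is a measurable $L:\Theta\to\Delta(F)$ with
$F\subseteq X$ finite. Every profile is realized by an act whose law under each
$\theta\in\Theta$ is $L(\theta)$, and any two realizations are indifferent by
Proposition~\ref{prop:transitive}. Ranking the finite-valued profiles by their
realizations defines the \emph{reduced preference} $\succeq'$. It is a
preference over Savage acts with states $\Theta$ and outcomes $\Pf(X)$.
Lemma~\ref{lem:reduced} shows that Theorem~\ref{thm:main} holds for it as well.
If it is divisible, it can be reduced in turn.

The \emph{height} of $\succeq$ is the number of reductions needed to reach a
preference for which a single state has null complement. The height is infinite
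if this never happens, either because divisibility fails first or because the
process continues forever.

\begin{thm}[Identification of the Stages]\label{thm:stages}
The preference has a $k$-stage representation for some $k$ if and only if its
height $h$ is finite. In that case, $h$ is the least possible number of stages,
and all $h$-stage representations have the same belief.
\end{thm}

The proof of necessity shows that, in any representation, the revealed worlds
are the level sets of an initial segment of the coordinates. The later stages
are those that the decision maker reduces by multiplying probabilities. Removing
them leaves a shorter representation of $\succeq'$, and the argument repeats.
Preference therefore determines which uncertainty belongs to which stage, and
the order of the stages, even though the acts have no time dimension.

\section{Smooth Ambiguity without Objective Lotteries}\label{sec:smooth}

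Call an act \emph{risky} if its law under $P_s$ is the same for a.e.\ $s$. By
Theorem~\ref{thm:main}, both worlds and risky acts are defined by preference.

\begin{axm}[Restricted Sure-Thing Principle]\label{ax:stp}
The equivalence
\begin{equation}\label{eq:stp}
 f_Eh\succeq g_Eh\quad\Longleftrightarrow\quad f_Eh'\succeq g_Eh'
\end{equation}
holds whenever the event $E$ is a union of worlds of $P$, and whenever the four
acts compared are risky.
\end{axm}

\begin{prop}[Subjective Smooth Ambiguity]\label{prop:smooth}
The preference has height one or two and satisfies the Restricted Sure-Thing
Principle if and only if it is represented by
\begin{equation}\label{eq:smooth}
 V(f)=\int\varphi\Big(\int u\circ f\,d\theta\Big)\,d\mu(\theta),
\end{equation}
where $u:X\to\R$, the function $\varphi$ is continuous and strictly increasing
on the convex hull of $u(X)$, and $\mu$ is an atomless probability on the range
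of a model with atomless worlds. At height one the preference is subjective
expected utility. At height two, $\mu$ is unique.
\end{prop}

This is the identifiable smooth model of \citet{dp22}, in its atomless case. The
derivation uses no objective lotteries, second-order acts, or given product
structure.

\section{Conclusion}\label{sec:conclusion}

Event Completeness is not needed to derive probabilities from exchangeability.
Without it, a continuous and responsive preference still reveals a unique
coarsest statistical model, and its comparisons reduce to joint laws within the
worlds of that model. CPS is the case of one world. For transitive preferences,
second-order PS and longer compound lotteries correspond to the number of times
the construction can be iterated before one world remains.

The results have limits. Unlike \citet{cs06}, we use continuity and a standard
Borel space, so merely finitely additive beliefs are not covered. Like them, we
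elicit probabilities from exact indifferences. If no two disjoint nonnull events
can be matched, every state is its own world, and Theorem~\ref{thm:main}(iii)
then says that no coarser solvable model describes the preference.

\appendix

\section{The Revealed Model}\label{app:main}

We use three standard facts \citep[Sections~15 and~17]{kechris}. A standard
Borel space is isomorphic to a Borel subset of $[0,1]$, and to one of
$\{0,1\}^\N$. An injective Borel map between such spaces sends Borel sets to
Borel sets. For a Borel set $B\subseteq Y\times S$, the map
$(\theta,y)\mapsto\theta(B_y)$ is Borel. In particular, the range of a model $Q$
is the Borel set $\{\theta:\theta(\{Q=\theta\})=1\}$. Fix a countable algebra
$\Events_0$ that generates $\Events$; it separates states.

\subsection{Null Events and Matchings}

For pair acts with values in one finite set, write $H_n\to H$ if, at each $s$,
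$H_n(s)=H(s)$ for all large $n$. Call a complete, nontrivial preference with an
arbitrary outcome set \emph{regular} if it has the following two properties.
\begin{enumerate}[label=(R\arabic*)]
\item If $H_n\to H$ and $I(H)\neq0$, then $I(H_n)=I(H)$ for all large $n$.
\item There is a countable $X_0\subseteq X$ such that Responsiveness holds with
pair acts taking values in $X_0^2$.
\end{enumerate}
Continuity and completeness give (R1). For (R2), take $X_0$ countable and dense,
and approximate each of the finitely many outcomes of $H$ and $K$ by a sequence
in $X_0$. These sequences and their limits form a compact set, so Continuity
eventually preserves both signs. \emph{The proofs of Theorem~\ref{thm:main} and
Propositions~\ref{prop:shape} and~\ref{prop:transitive} use the two axioms only
through regularity.} This will allow us to apply them to reduced preferences.

\begin{lem}[Countable Operations]\label{lem:ops}
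The null events form a $\sigma$-ideal that does not contain $S$. If
$E=\bigsqcup_iE_i$ and $E'=\bigsqcup_iE_i'$ are disjoint and $E_i\approx E_i'$
for all $i$, then $E\approx E'$.
\end{lem}

\begin{proof}
Subevents and finite unions of null events are null, and $S$ is nonnull by
nontriviality. By (R1), $I(H)=I(K)$ whenever each of $H,K$ is a limit of pair
acts having the sign of the other. If $H$ and $K$ differ only on a countable
union of null events, obtain such sequences by making the change on the first
$n$ events. If they differ by a swap on $E,E'$, make the swap on the first $n$
pairs.
\end{proof}

\begin{lem}[Calculus of Matchings]\label{lem:match}
The identity is a matching. Matchings are closed under restriction, inversion,
composition, and countable unions with disjoint domains and disjoint ranges.
They carry null events to null events.
\end{lem}

\begin{proof}
The identity, restriction, and inversion are immediate, and unions follow from
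Lemma~\ref{lem:ops}. For Borel maps $\alpha,\beta$, the event
$\{\alpha\neq\beta\}$ is the union of the events
$\{\alpha\in B,\ \beta\notin B\}$ with $B\in\Events_0$. Hence the domain of a
composition $T'T$ splits into countably many pieces on which any two of
$\mathrm{id}$, $T$, $T'T$ either coincide or have disjoint images. It suffices
to treat one piece.

If two of the maps coincide, then $T'T$ is a restriction of $\mathrm{id}$, $T$,
or $T'$. Otherwise, take an event $e$ in the piece and a pair act that is
constant on $e$ and on $T'T(e)$. Partition $e$ into finitely many events $e_j$
such that the pair act is constant on $T(e_j)$. Swap its values on $e_j$ and
$T(e_j)$, then on $T(e_j)$ and $T'T(e_j)$, and then again on $e_j$ and $T(e_j)$.
This preserves the sign, exchanges the values on $e_j$ and $T'T(e_j)$, and
restores the value on $T(e_j)$. Doing so for every $j$ proves $e\approx T'T(e)$.

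Let $N$ be a null event in the domain of $T$. By the same splitting, we may
assume that $N\cap T(N)=\emptyset$. If $e\subseteq N$, a constant value on $T(e)$
can be changed to any $z$ without changing the sign: put $z$ on $e$, swap, and
restore the original values on $e$. Every change on $T(N)$ is a finite sequence
of such changes, so $T(N)$ is null.
\end{proof}

Thus $\cong$ is an equivalence relation that respects countable disjoint unions.
For disjoint events it implies $\approx$.

\begin{lem}[Automatic Archimedean Properties]\label{lem:arch}
\textup{(i)} Every disjoint family of nonnull events is countable.
\textup{(ii)} If matchings $T_0,T_1,\ldots$ have a common domain $e$ and
pairwise disjoint ranges, then $e$ is null.
\end{lem}

\begin{proof}
(i) Let $Z=\{z_1,\ldots,z_m\}$ be finite. A class of $Z$-valued pair acts that
contains the $\Events_0$-measurable ones and is closed under limits contains all
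of them. To see this, associate with events $B_1,\ldots,B_{m-1}$ the map that
equals $z_i$ for the first $i$ with $s\in B_i$, and $z_m$ if there is none.
Then apply the monotone class theorem to one $B_i$ at a time.

Suppose that $(N_\alpha)$ is an uncountable disjoint family of nonnull events.
By (R2), choose $H_\alpha,K_\alpha$ with values in a finite
$Z_\alpha\subseteq X_0^2$ that agree off $N_\alpha$ and have signs $1,-1$. Let
$O_\alpha$ consist of the $Z_\alpha$-valued $H$ with
\[
 I(H)=1\qquad\text{and}\qquad I\big((K_\alpha)_{N_\alpha}H\big)=-1.
\]
This set contains $H_\alpha$, and by (R1) its complement is closed under limits.
So it contains an $\Events_0$-measurable pair act. There are only countably many
choices of $Z_\alpha$ and of that pair act. Hence one $Z$ and one $H$ serve
infinitely many distinct indices $\alpha_n$. Since the $N_{\alpha_n}$ are
disjoint, $(K_{\alpha_n})_{N_{\alpha_n}}H\to H$, contradicting (R1).

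(ii) Composing with $T_0^{-1}$, we may assume that $T_0$ is the identity.
Suppose that $e$ is nonnull, and take $H,K$ that agree off $e$ and have signs
$1,-1$. For $n\geq1$, let $H_n$ equal $K\circ T_n^{-1}$ on $T_n(e)$ and $H$
elsewhere. Let $K_n$ equal $H\circ T_n^{-1}$ on $T_n(e)$ and $K$ elsewhere. The
ranges are disjoint, so $H_n\to H$ and $K_n\to K$. For large $n$ their signs are
therefore $1$ and $-1$. Now partition $e$ into finitely many cells on which $H$
and $K$ are constant. Swapping each cell with its image under $T_n$ turns $H_n$
into $K_n$. Thus $I(H_n)=I(K_n)$, a contradiction.
\end{proof}

\subsection{Probability Elicitation}\label{app:elicit}

Call an event $C$ \emph{invariant} if
$\{s\in C\cap\operatorname{dom}T:T(s)\notin C\}$ is null for every matching $T$.
By Lemmas~\ref{lem:ops} and~\ref{lem:match}, the invariant events form a
$\sigma$-algebra $\G$ that contains the null events. A real Borel function $b$
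is $\G$-measurable exactly when, for every matching $T$, $b\circ T=b$ a.e.\ on
the domain of $T$.

To count copies, call a Borel subset of some $S\times\{1,\ldots,n\}$ a
\emph{stack}. Write $nE=E\times\{1,\ldots,n\}$, and identify $E$ with $1E$. A
stack is null if its projection on $S$ is null. A matching of stacks is a Borel
bijection that is a countable union of maps $(s,i)\mapsto(T(s),j)$, with $T$ a
matching. Define $\cong$ as before, and write $A\lesssim B$ if $A\cong B'$ for
some $B'\subseteq B$. This relation is transitive and respects disjoint unions.
For $C\in\G$, ``$A\lesssim B$ on $C$'' refers to the parts of the stacks above
$C$. That property passes to invariant subevents and to countable unions of
invariant events.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
\emph{Step 1: For stacks $A,B$, there is $C\in\G$ such that $A\lesssim B$ on $C$
and $B\lesssim A$ on $C^c$.}
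Take a maximal family of matchings with disjoint nonnull domains in $A$ and
disjoint ranges in $B$. It is countable by Lemma~\ref{lem:arch}(i), so its union
is a matching. Let $A_0,B_0\subseteq S$ be the projections of the unmatched
parts. By maximality, no matching takes a nonnull subevent of $A_0$ into $B_0$.

Next take a maximal disjoint family of nonnull events of the form $T(e)$, with
$T$ a matching and $e\subseteq A_0$. It is countable; let $D$ be its union.
Every event of that form lies in $D$ up to a null event. Since matchings
compose, $D$ is invariant. Moreover $A_0\setminus D$ and $B_0\cap D$ are null.
Take $C=D^c$.

\smallskip\emph{Step 2: If $kS\lesssim lS$ on a nonnull $C\in\G$, then
$k\leq l$.}
Suppose that $k>l$, and let $T$ match almost all of $kC$ into $lC$. All iterates
of $T$ are defined on $e\times\{k\}$ for some $e\subseteq C$ with $C\setminus e$
null. The range of $T$ misses layer $k$, so $(n,s)\mapsto T^n(s,k)$ is
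injective. Shrink $e$ to a nonnull event on which these orbits all visit one
fixed layer infinitely often. Let $T_r(s)$ be the state at the $r$th visit. The
$T_r$ are matchings with domain $e$ and disjoint ranges, contradicting
Lemma~\ref{lem:arch}(ii).

\smallskip\emph{Step 3: A finitely additive conditional probability.}
Fix an event $E$. For $k\geq0$ and $n\geq1$, choose $C_{k,n}\in\G$ such that
$nE\lesssim kS$ on $C_{k,n}$ and $kS\lesssim nE$ on its complement. Take
$C_{1,1}=S$, and define the $\G$-measurable function
\[
 p_E(s):=\inf\{k/n:s\in C_{k,n}\}\in[0,1].
\]
If $nE\lesssim kS$ and $k'S\lesssim n'E$ on a nonnull invariant event, then
$nk'S\lesssim nn'E\lesssim n'kS$ there, so $k'/n'\leq k/n$ by Step~2. Hence
$C_{k,n}\setminus C_{k',n'}$ is null when $k/n<k'/n'$. It follows that
\begin{equation}\label{eq:count}
 nE\lesssim kS\ \text{ on }\{p_E<k/n\},\qquad
 kS\lesssim nE\ \text{ on }\{p_E>k/n\}.
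\end{equation}
Combining \eqref{eq:count} with the same inequality gives, for $C\in\G$,
\begin{equation}\label{eq:converse}
\begin{aligned}
 nE\lesssim kS\text{ on }C&\ \Longrightarrow\ p_E\leq k/n\text{ a.e.\ on }C,\\
 kS\lesssim nE\text{ on }C&\ \Longrightarrow\ p_E\geq k/n\text{ a.e.\ on }C.
\end{aligned}
\end{equation}
These properties determine $p_E$ a.e. They imply, almost everywhere, that
$p_S=1$, that $p_E=p_{E'}$ if $E\cong E'$, and that $p_{E\cap C}=\ind_Cp_E$ for
$C\in\G$.

Let $E,E'$ be disjoint. On $\{p_E<k/n,\ p_{E'}<l/n\}$ we have
$n(E\cup E')\lesssim(k+l)S$, so $p_{E\cup E'}\leq(k+l)/n$ a.e.\ there. Varying
$k,l,n$ gives $p_{E\cup E'}\leq p_E+p_{E'}$. The reverse inequality is
symmetric, using also that $0S\lesssim nE$ always holds. Thus $p$ is finitely
additive. Relations between these functions are understood a.e.\ below.

\smallskip\emph{Step 4: If $p_E\leq p_{E'}$, then $E\lesssim E'$. If
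$p_E=p_{E'}$, then $E\cong E'$.}
First suppose that $p_E=0$. Given finitely many disjoint events, each statewise
exchangeable with $E$, the complement $R$ of their union has $p_R=1$. So
$R\lesssim E$ can hold only on a null invariant event, and Step~1 gives
$E\lesssim R$. By induction, $E$ has infinitely many disjoint copies. After
deleting a null part of $E$, Lemma~\ref{lem:arch}(ii) shows that $E$ is null.

Now let $p_E\leq p_{E'}$, and apply Step~1 to $E,E'$. On $C^c$, the event $E'$
is matched with part of $E$. The unmatched part of $E\cap C^c$ has $p=0$ and is
null. Thus $E\lesssim E'$ on $C^c$ as well as on $C$. If $p_E=p_{E'}$, the
unmatched part of $E'$ is null for the same reason.

\smallskip\emph{Step 5: Countable additivity.}
Let $E_1,E_2,\ldots$ be disjoint, and put $R_n=\bigcup_{i>n}E_i$ and
$d=\inf_np_{R_n}$. We must show that $d=0$. Otherwise, since
$\sum_ip_{E_i}\leq1$, the invariant event $C=\{\sum_{i>n}p_{E_i}<d\}$ is nonnull
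for some $n$. Then $R_n\cap C$ is nonnull, so $E_j\cap C$ is nonnull for some
$j>n$. On $C$ we have $\sum_{i>n}p_{E_i}<p_{R_j}$. By Step~4, the events
$E_i\cap C$ with $i>n$ can be matched successively with disjoint subevents of
$R_j\cap C$. Hence $R_n\cap C\lesssim R_j\cap C$. But $R_n$ contains the
disjoint events $E_j$ and $R_j$, so $p_{E_j\cap C}=0$. This contradicts Step~4.

\smallskip\emph{Step 6: The model.}
Regard $S$ as a Borel subset of $\{0,1\}^\N$. There are countably many clopen
sets $B$. So, for a.e.\ $s$, the map $B\mapsto p_{B\cap S}(s)$ is a finitely
additive probability on them. By compactness it extends to a Borel probability
$P_s$. Step~5 and the monotone class theorem give $P_s(B)=p_{B\cap S}(s)$ a.e.,
for each Borel $B$. In particular, $P_s(S)=1$ a.e. Assigning a fixed probability
on the exceptional null event, we obtain a $\G$-measurable map
$P:S\to\Delta(S)$ with $P_s(E)=p_E(s)$ a.e., for each event $E$.

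For $C\in\G$ we have $P_s(C)=\ind_C(s)$ a.e. Applying this to the events
$\{b\leq q\}$ with $q$ rational shows that every real $\G$-measurable $b$
satisfies
\begin{equation}\label{eq:proper}
 P_s(\{t:b(t)=b(s)\})=1\quad\text{for a.e.\ }s.
\end{equation}
Taking $b(s)=P_s(E)$ for $E\in\Events_0$ gives $P_s(\{t:P_t=P_s\})=1$ a.e.

For solvability, put $b(s)=P_s(\{s\})$, and let $T$ be a matching. For a.e.\ $s$
in its domain, $P_{T(s)}=P_s$. Also, for a.e.\ $s$, the measures
$e\mapsto P_s(T(e))$ and $e\mapsto P_s(e)$ agree on a countable generating
algebra of the domain, and hence coincide. So $b\circ T=b$ a.e., and $b$ is
$\G$-measurable. By \eqref{eq:proper}, for a.e.\ $s$, the mass $P_s(\{t\})$ is
the same for $P_s$-almost all $t$. Thus $P_s$ is atomless or uniform on a finite
set.

The states $s$ at which $P_s$ violates Definition~\ref{def:model} therefore form
a null union of level sets of $P$. Redefine $P$ there to equal $P_{s_0}$, for one
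state $s_0$ outside that event. Now $P$ is a model, and Steps~3 and~4 give (i).
\end{proof}

By \eqref{eq:count} and \eqref{eq:converse}, $P$ depends only on the matchings
and the null events. Consequently, a Borel bijection between complements of null
events that carries one preference to another also carries their invariant
events and revealed models to each other, up to null events.

\subsection{Reduction to Joint Laws}

The following argument runs the cycle decomposition of
\citet[Appendix~A.1]{ccz} in all worlds simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $H,K$ take values in $\{z_1,\ldots,z_m\}$ and have the same law under a.e.\
$P_s$. For $i\neq j$, put $E_{ij}=\{H=z_i,\ K=z_j\}$. For a.e.\ $s$, the numbers
$P_s(E_{ij})$ form a flow with equal inflow and outflow at each vertex.

List the finitely many simple directed cycles on $\{1,\ldots,m\}$, and treat
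each once, as follows. Let $D_1,\ldots,D_r$ be the current cells $E_{ij}$ along
the cycle. Let $C_l\in\G$ be the event on which $l$ is the first index that
minimizes $P_s(D_l)$, and put $e=\bigcup_l(D_l\cap C_l)$. Then
$P_s(e)=\min_lP_s(D_l)$ a.e. By Step~4, each $D_l$ contains an event
$e_l\cong e$. The $e_l$ are disjoint and pairwise exchangeable. So $r-1$ swaps
make $H$ agree with $K$ on their union, without changing the sign. Delete the
$e_l$ from the cells.

This operation preserves balance, never increases a mass, and leaves a zero edge
on the treated cycle for a.e.\ $s$. At the end, for a.e.\ $s$, the flow has no
cycle of positive edges. A nonnegative balanced flow with no such cycle is zero.
By (i) the remaining cells are null, and so $I(H)=I(K)$.
\end{proof}

\subsection{Coarseness and Uniqueness}

The next lemma is a standard quantile construction. It does not involve
preference.

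\begin{lem}[Coordinates within Worlds]\label{lem:quantile}
Let $Q$ be a model, and regard $S$ as a Borel subset of $[0,1]$. For an event
$E$ and $s\in E$, put $\kappa_E(s)=\big(Q_s,\,Q_s(E\cap[0,s])\big)$.
\begin{enumerate}
\item The map $\kappa_E$ is injective on an event $E^\circ\subseteq E$ with
$Q_s(E\setminus E^\circ)=0$ for all $s$.
\item Let $\theta$ be in the range of $Q$. The second coordinate of $\kappa_E$
sends $\theta|_E$ to Lebesgue measure on $(0,\theta(E)]$ if $\theta$ is
atomless. It sends $\theta|_E$ to mass $1/n$ at each multiple of $1/n$ in that
interval if $\theta$ is uniform on $n$ points.
\item If $Q_s(E)=Q_s(E')$ for all $s$, then, after deleting events of
probability zero in every world, there is a Borel bijection $E\to E'$ that
preserves each world and each $Q_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $E^\circ$ consist of the $s\in E$ with $Q_s(E\cap(q,s])>0$ for every
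rational $q<s$. For fixed $\theta$ and $q$, the points $s>q$ with
$\theta(E\cap(q,s])=0$ form an interval whose intersection with $E$ has
$\theta$-measure zero. Hence $\theta(E\setminus E^\circ)=0$. Within one world,
the second coordinate of $\kappa_E$ is strictly increasing on $E^\circ$. This
proves (i), and (ii) is the probability integral transform. In (iii), each
$\theta|_E$ and $\theta|_{E'}$ have the same image under $\kappa_E$ and
$\kappa_{E'}$. That image is carried by the Borel set
$\kappa_E(E^\circ)\cap\kappa_{E'}(E'^{\circ})$. Take
$\kappa_{E'}^{-1}\circ\kappa_E$ on the preimage of this set in $E^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)} and uniqueness]
Let $\succeq$ be CPS relative to $Q$. Events of probability zero in every world
of $Q$ are null, and the bijection in Lemma~\ref{lem:quantile}(iii) is a
matching. Thus
\begin{equation}\label{eq:Qmatch}
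 Q_s(E)=Q_s(E')\ \text{ for all }s\quad\Longrightarrow\quad E\cong E'.
\end{equation}
We derive \eqref{eq:coarsest} from \eqref{eq:Qmatch} alone.

Put $U(s)=Q_s(S\cap[0,s])$, and fix an event $E$ and an integer $m\geq1$.
Partition $S$ into countably many events $D$, each a union of worlds of $Q$, of
two types. In the first type the worlds are atomless and
$k/n\leq Q_s(E)\leq(k+1)/n$, where $n=m$ and $k<n$ is fixed. In the second type
they are uniform on $n$ points and $Q_s(E)=k/n$, where $k$ and $n$ are fixed. In
either case, \eqref{eq:Qmatch} shows that the $n$ events
$D\cap\{(j-1)/n<U\leq j/n\}$ are statewise exchangeable and exhaust $D$ up to a
null event. Each therefore has probability $P_s(D)/n$ under a.e.\ $P_s$. Also,
\[
 E\cap D\cong\{t\in D:0<U(t)\leq Q_t(E)\}.
\]
It follows that, for a.e.\ $s$,
\[
 \Big|P_s(E\cap D)-\int_DQ_t(E)\,dP_s(t)\Big|\leq P_s(D)/m .
\]
Sum over $D$, let $m\to\infty$, and let $E$ range over $\Events_0$. This gives
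$P_s=\int Q_t\,dP_s(t)$ a.e.

Now let $C\in\G$. For a.e.\ $s$, the two $[0,1]$-valued functions
$t\mapsto Q_t(C)$ and $\ind_C$ have $P_s$-integral $\ind_C(s)\in\{0,1\}$, so they
agree $P_s$-almost surely. By (i),
\begin{equation}\label{eq:Gcoarse}
 Q_t(C)=\ind_C(t)\quad\text{for a.e.\ }t.
\end{equation}
Hence $\int b\,dQ_s=b(s)$ a.e., for every bounded $\G$-measurable $b$. Taking
$b(t)=P_t(E)$ for $E\in\Events_0$ completes the proof of \eqref{eq:coarsest}.

If a model $Q$ satisfies (ii) and (iii), apply \eqref{eq:coarsest} in both
directions. Both $P_s$ and $Q_s$ then equal $\int Q_t\,dP_s(t)$ a.e.

If $Q$ satisfies (i), then \eqref{eq:Qmatch}, and hence \eqref{eq:coarsest},
holds. Let the event $C$ be a union of worlds of $Q$, and let a matching take
$e\subseteq C$ to $e'\subseteq C^c$. For every $s$, one of $Q_s(e)$ and $Q_s(e')$
is zero, and they are equal a.e. So $e$ is null. Thus $Q$ is $\G$-measurable,
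and \eqref{eq:proper} gives $P_s=\int Q_t\,dP_s(t)=Q_s$ a.e.
\end{proof}

\paragraph*{The Role of Responsiveness.}
Let $S=[0,2]$, $X=\{0,1\}$, and $d=\int_0^1(f-g)\,ds$. Declare $f\succ g$ if
$d>1/2$, or if $d>0$ and $f\neq g$ on a subset of $(1,2]$ of positive length.
Let $f\succeq g$ mean that $g\succ f$ fails. This relation is complete and
satisfies Continuity, and its null events are those of length zero. It is CPS
relative to every model that uses Lebesgue measure $\lambda$ on $[0,1]$ and a
probability equivalent to length on $(1,2]$. Applying (iii) to two such models
would force $P_s=\lambda$ a.e. Then (ii) would make $(1,2]$ null, which it is
not.

\paragraph*{Incomplete Preferences.}
If $\succeq$ is incomplete, set $I(f,g)=0$ when $f\succeq g$ and $I(f,g)=-1$
otherwise, and assume that both values occur. Continuity still gives (R1), and
(R2) was used only in Lemma~\ref{lem:arch}. So Theorem~\ref{thm:main} remains
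true if completeness and Responsiveness are replaced by the two conclusions of
that lemma. The second of these follows from the Event Archimedean Property of
\citet{ccz}.

\subsection{Proofs of Propositions~\ref{prop:shape}--\ref{prop:finetti}}

\begin{proof}[Proof of Proposition~\ref{prop:shape}]
(i) If $\succeq$ is connected, every invariant event is null or has null
complement, so the $\G$-measurable map $P$ is a.e.\ constant. If $P$ is a.e.\
constant, Step~4 matches the less likely of two events into the other, which
gives connectedness. The equivalence with CPS follows from parts (ii) and (iii)
of Theorem~\ref{thm:main}.

(ii) Regard $S$ as a subset of $[0,1]$. If a.e.\ $P_s$ is atomless, the event
$e=\{s\in E:P_s(E\cap[0,s])\leq P_s(E)/2\}$ has $P_s(e)=P_s(E)/2$ a.e. So
$e\cong E\setminus e$, and both are nonnull if $E$ is. Conversely, let $E$
consist of the least atom of each $P_s$ that has atoms. Two disjoint subevents
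of $E$ never both have positive probability in the same world. If they are
statewise exchangeable, they are therefore null. Divisibility thus makes $E$
null, which means that a.e.\ $P_s$ is atomless.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transitive}]
Let $E\approx E'$, and put $a=x_Ey_{E'}h$ and $a'=y_Ex_{E'}h$. Swapping on
$E,E'$ turns $(a,a')$ into $(a',a)$, so $a\sim a'$. Acts that differ on a null
event are also indifferent. The proof of Theorem~\ref{thm:main}(ii), applied to
$X$-valued maps, passes from $f$ to $g$ by finitely many changes of these two
kinds. Transitivity gives $f\sim g$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finetti}]
By the preceding proof and transitivity, $E\approx E'$ if and only if
$x_Ey_{E'}h\sim y_Ex_{E'}h$ for all $x,y,h$. In particular, (ii) implies (i).

Assume (i), and let $T:[w]\to[w']$ replace the initial word. The events
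$e\subseteq[w]$ with $e\approx T(e)$ include all finite unions of cylinders. By
Continuity and the criterion just stated, they form a monotone class. So $T$ is
a matching. There are countably many pairs of words, so a.e.\ $P_s$ is an
exchangeable probability. By de Finetti's theorem it is a mixture of i.i.d.\
probabilities, and Proposition~\ref{prop:transitive} gives (ii). The last claim
follows from the strong law of large numbers and Theorem~\ref{thm:main}(i).
\end{proof}

\section{Compound Lotteries and Smooth Ambiguity}\label{app:stages}

In this appendix $\succeq$ is regular and transitive, and its outcome set is
arbitrary.

\subsection{The Reduced Preference}

Suppose that $\succeq$ is divisible. By Lemma~\ref{lem:quantile},
$U(s)=P_s(S\cap[0,s])$ is uniform under every $\theta\in\Theta$. For a profile
$L$ with outcomes in $F=\{x_1,\ldots,x_m\}$, put $f_L(s)=x_i$ for the least $i$
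such that $U(s)\leq L(P_s)(\{x_1,\ldots,x_i\})$. This act realizes $L$. We rank
all profiles by their realizations. Fix finite-valued Borel maps
$\rho_n:\Delta(F)\to\Delta(F)$, with rational probabilities, that converge to
the identity.

\begin{lem}[Regularity of the Reduction]\label{lem:reduced}
For each finite $F$, weak preference between $\Delta(F)$-valued profiles is
preserved under pointwise limits. The reduced preference is regular and
transitive.
\end{lem}

\begin{proof}
If $L_n\to L$ pointwise, then $f_{L_n}\to f_L$ except where $U(s)$ equals a
cumulative probability of $L(P_s)$. That event has probability zero in every
world, so it is null. Now (R1) for $\succeq$ gives the first claim, and with it
(R1) for $\succeq'$. Completeness and transitivity are inherited. Rounding the
profiles of a strictly ranked pair of acts by $\rho_n$, for large $n$, gives
nontriviality.

Let $B\subseteq\Theta$ be nonnull for $\succeq'$. Then $P^{-1}(B)$ is nonnull for
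$\succeq$, because $f_L$ and $f_{L'}$ agree off $P^{-1}(B)$ when $L$ and $L'$
agree off $B$. By (R2) and transitivity, there are $X_0$-valued acts $f\succ g$
that agree off $P^{-1}(B)$. Their profiles agree off $B$. Their roundings do
too, and are strictly ranked for large $n$. Thus (R2) holds for $\succeq'$ with
the countable set of rational lotteries on $X_0$.
\end{proof}

We also need a way to add a stage. Let $Q$ be a model with atomless worlds, and
let $\psi'$ be a Borel injection from almost all of $[0,1]^{k-1}$ into its
range. Inverting $\kappa_S$ on $S^\circ$, define
\begin{equation}\label{eq:lift}
 \psi(y,t):=\kappa_S^{-1}(\psi'(y),t).
\end{equation}
By Lemma~\ref{lem:quantile}, $\psi$ is a Borel injection defined on almost all
of $[0,1]^k$, and $\psi(y,\cdot)$ has law $\psi'(y)$.

\subsection{Identification of the Stages}

\begin{proof}[Proof of Theorem~\ref{thm:stages}]
A $0$-stage representation is a state with null complement. There is at most one
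such state, because $S$ is nonnull. This settles the base case of both
inductions below.

\smallskip\emph{Finite height $h$ gives an $h$-stage representation.}
Let $h\geq1$. By induction, $\succeq'$ has an $(h-1)$-stage representation
$\psi'$. Define $\psi$ by \eqref{eq:lift} with $Q=P$. If $f$ has profile $L_f$,
then $\Lambda_h(f\circ\psi)=\Lambda_{h-1}(L_f\circ\psi')$. Equality of compound
laws is preserved by composition with $\rho_n$. So
$\Lambda_h(f\circ\psi)=\Lambda_h(g\circ\psi)$ implies
$\rho_n\circ L_f\sim'\rho_n\circ L_g$ for every $n$. Lemma~\ref{lem:reduced}
gives $f\sim g$.

\smallskip\emph{A $k$-stage representation $\psi$ gives $h\leq k$, and its
belief is determined if $h=k$.}
Let $k\geq1$. The complement of the range of $\psi$ is null, as is the image of
every Borel set of measure zero. We may therefore transfer the preference to the
cube and compute $\G$ and $P$ there, by the remark that ends
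Appendix~\ref{app:elicit}. Let $\F_j$ consist of the events that, up to measure
zero, depend only on the first $j$ coordinates.

A \emph{stage map} is a Borel bijection between sets of full measure that
changes only one coordinate, by a length-preserving map that depends on the
earlier coordinates. A stage map preserves compound laws. It therefore preserves
the preference, the null events, $\G$, and $P$. Translations modulo one are
compositions of stage maps, and the rational translates of a set of positive
measure cover almost all of the cube. Since the cube is nonnull, the null events
are exactly those of Lebesgue measure zero.

The preference is CPS relative to the model whose worlds are the segments in the
last coordinate. By \eqref{eq:Gcoarse}, $\G\subseteq\F_{k-1}$. Let $j<k$ be
least with $\G\subseteq\F_j$. We claim that $\G=\F_j$, which is clear if $j=0$.

If $j\geq1$, take $C\in\G\setminus\F_{j-1}$ and regard it as a subset of
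$[0,1]^j$. For some $\delta>0$, its sections in coordinate $j$ have lengths in
$[\delta,1-\delta]$ over a set $D\subseteq[0,1]^{j-1}$ of positive measure.
Every Borel set with the same section lengths as $C$ belongs to $\G$. Indeed,
Lemma~\ref{lem:quantile}(iii), applied to the two sets and to their complements,
gives a stage map between them. Let $B\subseteq D\times[0,1]$ have sections of
length at most $\delta$. By cutting initial segments, choose $C'\supseteq B$
with the section lengths of $C$, and then $B'$ disjoint from $C'$ with the
section lengths of $B$. Both $C'$ and $C''=(C'\setminus B)\cup B'$ belong to
$\G$, and hence so does $B=C'\setminus C''$. Finite unions give all Borel
subsets of $D\times[0,1]$, and rational translations then give all of $\F_j$.
This proves the claim.

By \eqref{eq:proper}, a.e.\ $P_s$ is carried by the set of points that share the
first $j$ coordinates of $s$. A rational translation of the other coordinates
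preserves $P$, and $P_s$ depends a.e.\ only on the first $j$ coordinates. So
a.e.\ $P_s$ is invariant under all these translations, and is Lebesgue measure
in the last $k-j$ coordinates. In particular, $\succeq$ is divisible.

Return to $S$. For $y\in[0,1]^j$, let $\psi'(y)$ be the law of $\psi(y,\cdot)$
under Lebesgue measure on the last $k-j$ coordinates. On a Borel set of full
measure, $\psi'$ takes values in $\Theta$, and it is injective because $\psi$
is. Given a finite-valued profile $L$, consider the act on the cube that uses
the last coordinate alone to draw an outcome from $L(\psi'(y))$. By
Proposition~\ref{prop:transitive} it is indifferent to $f_L$, and its compound
law is determined by $\Lambda_j(L\circ\psi')$. Hence $\psi'$ is a $j$-stage
representation of $\succeq'$.

By induction, $h\leq1+j\leq k$. If $h=k$, then $j=k-1$ is the height of
$\succeq'$, and $\psi'=\bar\psi$. Thus $\Lambda_k(\psi)=\Lambda_{k-1}(\psi')$,
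which by induction does not depend on the representation.
\end{proof}

\subsection{The Smooth Representation}

The scaling argument in the next lemma follows the proof of
\citet[Proposition~5]{ccz}.

\begin{lem}[Expected Utility in One Stage]\label{lem:eu}
Suppose that a weak order on acts satisfies \textup{(R1)}, is indifferent
between acts with the same law under an atomless probability, and satisfies
\eqref{eq:stp} without restriction. Then it has an expected utility
representation with that probability.
\end{lem}

\begin{proof}
The induced weak order on finite lotteries is mixture continuous, by (R1) and
quantile realizations. Fix lotteries $p,q$. For $t\in(0,1]$, let $c(t)$ be the
sign of the comparison of $tp+(1-t)r$ with $tq+(1-t)r$. By \eqref{eq:stp}, it
does not depend on $r$. Let $t+t'\leq1$, and replace $p$ by $q$ in two steps. If
$c(t)$ and $c(t')$ are not opposite nonzero signs, transitivity shows that
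$c(t+t')$ is the sign of $c(t)+c(t')$. Hence $c(t)=c(1)$ for rational $t$. By
continuity, $c(t)\in\{0,c(1)\}$ for every $t$. Writing $t$ as a smaller positive
rational plus a remainder gives $c(t)=c(1)$. This is independence. A mixture
continuous weak order that satisfies independence has an affine representation
\citep{hm}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
\emph{Sufficiency.} At height one, $P$ is a.e.\ equal to an atomless $\theta_0$
and every act is risky. Lemma~\ref{lem:eu} gives subjective expected utility.
For \eqref{eq:smooth}, identify $(S,\theta_0)$ with the unit square up to measure
zero. Take the vertical segments as worlds, adding the remaining states to one
of them. Let $\mu$ be uniform on the segments and $\varphi$ the identity.

At height two, $\succeq'$ has a one-stage representation, with an atomless
belief $\mu$ on $\Theta$. Axiom~\ref{ax:stp} gives \eqref{eq:stp} for
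$\succeq'$. By Lemma~\ref{lem:eu}, finite-valued profiles are ranked by
$\int v(L)\,d\mu$ for some $v:\Pf(X)\to\R$. Acts that are functions of $U$ are
risky. Applied to them, the same lemma shows that constant profiles $p$ are
ranked by $\int u\,dp$ for some $u$. Hence $v(p)=\varphi(\int u\,dp)$ with
$\varphi$ strictly increasing.

The function $v$ is continuous on each $\Delta(F)$. Indeed, suppose that
$p_n\to p$ and $v(p_n)\geq v(p)+\epsilon$ for all $n$, with $\epsilon>0$. Some
profile with values in $\{p,p_1\}$ has expected value $v(p)+\epsilon$. Each $p_n$
is weakly preferred to it, while $p$ is not. This contradicts
Lemma~\ref{lem:reduced}. The opposite inequality is excluded in the same way.
It follows that $\varphi$ is continuous.

Now let $f$ be any act, with profile $L:\Theta\to\Delta(F)$. By continuity,
$V(f)=\int v(L)\,d\mu$ equals $v(p)$ for some $p\in\Delta(F)$. Partition
$\Delta(F)$ into finitely many cells of diameter at most $1/n$. Replace
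$L(\theta)$ by a fixed maximizer of $v$ on the closure of its cell. The
resulting finite-valued profiles converge to $L$ and are weakly preferred to
$p$. So $f\succeq f_p$. Minimizers give $f_p\succeq f$. Therefore $V$ represents
$\succeq$.

\smallskip\emph{Necessity.} Assume \eqref{eq:smooth}, and put
$m=\int\theta\,d\mu(\theta)$. Lemma~\ref{lem:quantile}, applied to the constant
model $\mu$, gives a Borel injection $\psi'$ on almost all of $[0,1]$ with law
$\mu$. Then \eqref{eq:lift} is a two-stage representation with belief $\mu$. By
the proof of Theorem~\ref{thm:stages}, the height is one or two, and the null
events are those of $m$-measure zero.

At height one, that proof gives $P=m$ a.e. Every act is then indifferent to one
that has the same law under $m$ and depends only on the second coordinate. Hence
$V(f)=\varphi(\int u\circ f\,dm)$, and \eqref{eq:stp} holds without restriction.

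At height two, $\mu$ is unique by Theorem~\ref{thm:stages}. It is carried by
$\Theta$ and is the law of $P$ under $m$. So $V$ is additively separable across
unions of worlds of $P$, and equals $\varphi(\int u\circ f\,dm)$ on risky acts.
These two facts give Axiom~\ref{ax:stp}.
\end{proof}

\end{document}
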